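\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\df}{d_F}
\DeclareMathOperator{\dwf}{d_{wF}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Random projections for curves via regular tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-dimensional time series are commonly modelled as polygonal curves and
compared by the continuous Fr\'echet distance. Psarros and Rohde proved that a
random linear map into $O(\eps^{-2}\log(nm))$ dimensions preserves the Fr\'echet
and weak Fr\'echet distances among $n$ curves with at most $m$ vertices each, up
to a factor of $1\pm\eps$. Ebbens, Lu and Munteanu recently shortened the proof by
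invoking a theorem on sparse oblivious subspace embeddings.

We derive the result from the Johnson--Lindenstrauss lemma for finite point sets
and one elementary identity. Any two edges lie in a three-dimensional flat, and a
linear map that nearly preserves the six side lengths of a regular tetrahedron in
that flat nearly preserves every distance in it. So it suffices to embed four
points per pair of edges. The proof uses no predicates, nets, chaining or
subspace embedding theorem. We also give a short application to clustering.
\end{abstract}

\section{Introduction}

A multivariate time series records $d$ quantities at successive moments, and $d$
is large when the records come from, say, a network of sensors. Joining
consecutive records by straight lines gives a polygonal curve in $\RR^d$. The
continuous Fr\'echet distance compares two such curves regardless of the speed at
which they are traversed, which makes it suitable for irregularly sampled data.

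Computing with curves becomes more expensive as $d$ grows, so one would like to
reduce the dimension first. For a finite set of points, the
Johnson--Lindenstrauss (JL) lemma shows that a random linear map does this. The
Fr\'echet distance, however, depends on a continuum of pairs of points. Psarros
and Rohde~\cite{PR} proved that a logarithmic number of dimensions is nevertheless
enough. This paper gives a short proof of their theorem.

\subsection{Related Work}

All results discussed here go back to the following statement.

\begin{theorem}[JL lemma \cite{JL,IM,DG}]\label{thm:jl}
For all integers $d\ge1$, $N\ge2$ and all $\eta,\delta\in(0,1)$ there is a
distribution over linear maps $f\colon\RR^d\to\RR^{d'}$, with
$d'\in O(\eta^{-2}\log(N/\delta))$, such that for every set $X\subset\RR^d$ of at
most $N$ points, with probability at least $1-\delta$,
\[
\forall p,q\in X:\quad
(1-\eta)\|p-q\|\le\|f(p)-f(q)\|\le(1+\eta)\|p-q\|.
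\]
\end{theorem}

Magen~\cite{Magen} applied the lemma to a point set enlarged by auxiliary points,
and in this way preserved angles, volumes and distances to affine hulls. Agarwal,
Har-Peled and Yu~\cite{AHY} treated surfaces, curves and moving points.
Sarl\'os~\cite{Sarlos} introduced oblivious subspace embeddings, which preserve
the norm of every vector in a fixed subspace; see also~\cite{Woodruff}.

For the Fr\'echet distance, Driemel and Krivo\v{s}ija~\cite{DK} analysed
projections onto a random line. Meintrup, Munteanu and Rohde~\cite{MMR} applied
the JL lemma to the vertices of the curves and obtained a guarantee with an
additive error term. Psarros and Rohde~\cite{PR} removed this term. They express
the Fr\'echet distance through six kinds of predicates, and they bound expansion
and contraction separately, with a different auxiliary point set for each.

The closest work, and the simplest earlier proof we know, is due to Ebbens, Lu and
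Munteanu~\cite{ELM}. They observe that the difference of two points on the curves
is a linear combination of four vertices, and that preserving all these
differences preserves the Fr\'echet distance. To preserve them, they cite the
sparse subspace embedding theorem of Mai et al.~\cite{Mai}. As they explain, that
theorem is a union bound over the subspace embedding theorem, which in turn is
obtained from the JL lemma by a bound on the size of a net and a chaining
argument. They also report an informal note on subspace embeddings in the journal
version of~\cite{PR}. Munteanu et al.~\cite{MRSS} use subspace embeddings to
construct terminal embeddings for curves.

\subsection{Our Contributions}

We prove the theorem of~\cite{PR} at full strength (Theorem~\ref{thm:main}). It
covers both the Fr\'echet and the weak Fr\'echet distance, the error is purely
multiplicative, and the map is linear and independent of the curves.

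Embedding only the vertices can fail because they may span very thin simplices.
Consider the segment from $(-L,0)$ to $(L,0)$ and the curve with vertices
$(-L,0),(0,1),(L,0)$. Dropping the second coordinate changes the distances between
vertices by a relative error of at most $1/(2L^2)$, yet the Fr\'echet distance
falls from $1$ to $0$. A linear map is determined on a flat by \emph{any} simplex
that spans it, so we are free to choose a better simplex. For each pair of edges
we discard the four endpoints and embed a regular tetrahedron in the same flat
instead. One identity then bounds expansion and contraction together, on the whole
flat (Lemma~\ref{lem:simplex}).

From~\cite{ELM} we take the plan of preserving all distances between points on the
curves. The simplification is that the four-point computation of
Lemma~\ref{lem:simplex} replaces everything that stands between the JL lemma and
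this goal in their proof: the net, the chaining argument and both subspace
embedding theorems. The JL lemma is the only result we use, and its standard proof
is given in Appendix~\ref{app:jl}. We also retain a feature of~\cite{PR}: there is
a finite set such that \emph{every} linear JL embedding of it preserves the
Fr\'echet distances. Our set has at most $4(nm)^2$ points, compared with
$O(n^2m^3)$ there.

The ingredients are not new. The use of auxiliary points goes back to
Magen~\cite{Magen}, and identity~\eqref{eq:identity} is classical in distance
geometry~\cite{Schoenberg}. Estimates like Lemma~\ref{lem:simplex}, for general
well-shaped simplices, appear in work on triangulating manifolds; see
\cite[Section~5.2]{DVW} and \cite[Proposition~7]{DGW}. A related way to avoid
nets, using an orthonormal basis, appears in~\cite[Lemma~4]{INRZ}. Our
contribution is to point out that the easiest case of these estimates, the regular
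simplex, is all that the theorem on curves needs.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:embedding}
contains the whole proof of the main result. Section~\ref{sec:clustering} applies
the same two lemmas to clustering costs, and Section~\ref{sec:conclusion} closes
with some remarks.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and
inner product. A \emph{flat} is an affine subspace.

\begin{definition}
A \emph{polygonal curve} with \emph{vertices} $v_1,\dots,v_m\in\RR^d$, $m\ge2$, is
a map $\tau\colon[0,1]\to\RR^d$ for which there are $0=t_1<\dots<t_m=1$ such that
$\tau(t_i)=v_i$ and $\tau$ is affine on each $[t_i,t_{i+1}]$. Its \emph{edges} are
the segments $\overline{v_iv_{i+1}}$, and its \emph{complexity} is $m$.
\end{definition}

We allow repeated and collinear vertices. For a linear map $f$, we let $F(\tau)$
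be the polygonal curve with vertices $f(v_1),\dots,f(v_m)$ and the same $t_i$. By
linearity, $F(\tau)=f\circ\tau$.

\begin{definition}\label{def:frechet}
The \emph{weak Fr\'echet distance} of two curves $\sigma,\tau$ is
\[
\dwf(\sigma,\tau)=\inf_{\alpha,\beta}\ \max_{t\in[0,1]}
\|\sigma(\alpha(t))-\tau(\beta(t))\|,
\]
where $\alpha,\beta$ range over the continuous maps $[0,1]\to[0,1]$ that fix $0$
and $1$. The \emph{Fr\'echet distance} $\df(\sigma,\tau)$ is the same infimum with
$\alpha,\beta$ also required to be bijective.
\end{definition}

Neither distance depends on the choice of the $t_i$.

\begin{definition}
A map $f$ is a \emph{$(1\pm\eps)$-embedding} for a possibly infinite set
$P\subseteq\RR^d$ if all $x,y\in P$ satisfy
\begin{equation}\label{eq:embedding}
(1-\eps)\|x-y\|\le\|f(x)-f(y)\|\le(1+\eps)\|x-y\|.
\end{equation}
\end{definition}

\begin{definition}
A \emph{unit simplex} of an $s$-dimensional flat $A$ is a set of $s+1$ affinely
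independent points of $A$ with all pairwise distances equal to $1$.
\end{definition}

Every flat has a unit simplex: take an isometric copy of the standard basis of
$\RR^{s+1}$, scaled by $1/\sqrt2$. For $s=3$ this is the vertex set of a regular
tetrahedron.

\section{Regular Tetrahedra Control Fr\'echet Distances}\label{sec:embedding}

We pass from a unit simplex to its flat, and from distances between points to
distances between curves. Section~\ref{ss:main} combines the two steps with the JL
lemma.

\subsection{From simplices to curves}

\begin{lemma}\label{lem:simplex}
Let $\{p_0,\dots,p_s\}$ be a unit simplex of a flat $A$ and let $\eta\in(0,1)$.
Every linear $(1\pm\eta)$-embedding $f$ for $\{p_0,\dots,p_s\}$ is a
$(1\pm3s\eta)$-embedding for $A$.
\end{lemma}

\begin{proof}
Let $x\neq y$ be points of $A$ and write $v=x-y=\sum_i c_ip_i$ with
$\sum_i c_i=0$. For arbitrary points $z_0,\dots,z_s$ we have
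\begin{equation}\label{eq:identity}
-\sum_{i<j}c_ic_j\|z_i-z_j\|^2
=\frac12\sum_{i,j}c_ic_j\bigl(2\langle z_i,z_j\rangle-\|z_i\|^2-\|z_j\|^2\bigr)
=\Bigl\|\sum_i c_iz_i\Bigr\|^2,
\end{equation}
because $\sum_i c_i=0$ cancels the terms $\|z_i\|^2$ and $\|z_j\|^2$. Taking
$z_i=p_i$ and then $z_i=f(p_i)$ gives
\[
\|v\|^2=-\sum_{i<j}c_ic_j=\frac12\sum_i c_i^2,
\qquad
\|f(v)\|^2=-\sum_{i<j}c_ic_j\|f(p_i)-f(p_j)\|^2 .
\]
Each $\|f(p_i)-f(p_j)\|^2$ is within $2\eta+\eta^2\le3\eta$ of $1$, and each index
occurs in $s$ pairs. Hence
\[
\bigl|\,\|f(v)\|^2-\|v\|^2\bigr|
\le3\eta\sum_{i<j}|c_ic_j|
\le3\eta\sum_{i<j}\frac{c_i^2+c_j^2}{2}
=3s\eta\,\|v\|^2 .
\]
Dividing by $\|f(v)\|+\|v\|\ge\|v\|$ proves the claim.
\end{proof}

The second step is the observation used in~\cite{ELM}.

\begin{lemma}\label{lem:curves}
Let $\sigma,\tau$ be polygonal curves, let $\eps\in(0,1)$, and let $f$ be a linear
map that satisfies~\eqref{eq:embedding} for all $x$ on $\sigma$ and $y$ on $\tau$.
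Then, for $D\in\{\dwf,\df\}$,
\[
(1-\eps)\,D(\sigma,\tau)\le D(F(\sigma),F(\tau))\le(1+\eps)\,D(\sigma,\tau).
\]
\end{lemma}

\begin{proof}
Put $x=\sigma(\alpha(t))$ and $y=\tau(\beta(t))$ in~\eqref{eq:embedding}. In all
three terms, take the maximum over $t$ and then the infimum over the pairs
$\alpha,\beta$ allowed by Definition~\ref{def:frechet}.
\end{proof}

\subsection{Main result}\label{ss:main}

\begin{theorem}[Psarros and Rohde \cite{PR}]\label{thm:main}
For all integers $d,n\ge1$, $m\ge2$ and all $\eps,\delta\in(0,1)$ there is a
distribution over linear maps $f\colon\RR^d\to\RR^{d'}$, with
$d'\in O(\eps^{-2}\log(nm/\delta))$, that has the following property. For every
set $T$ of $n$ polygonal curves in $\RR^d$ of complexity at most $m$, with
probability at least $1-\delta$, all $\sigma,\tau\in T$ satisfy
\begin{itemize}
\item $|\dwf(\sigma,\tau)-\dwf(F(\sigma),F(\tau))|\le\eps\cdot\dwf(\sigma,\tau)$ and
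\item $|\df(\sigma,\tau)-\df(F(\sigma),F(\tau))|\le\eps\cdot\df(\sigma,\tau)$.
\end{itemize}
\end{theorem}

\begin{proof}
Draw $f$ from Theorem~\ref{thm:jl} with $N=4(nm)^2$ and $\eta=\eps/9$. Any two
edges of curves in $T$, not necessarily distinct, span a flat of dimension at most
$3$. Fix a unit simplex of each such flat, and let $X$ be the union of these
simplices. Then $|X|\le N$, so with probability at least $1-\delta$ the map $f$ is
a $(1\pm\eps/9)$-embedding for $X$. In that case, by Lemma~\ref{lem:simplex}, it
is a $(1\pm\eps)$-embedding for each of the flats. Any two points on curves of $T$
lie in one of these flats, so Lemma~\ref{lem:curves} applies to all
$\sigma,\tau\in T$.
\end{proof}

With $\delta=(nm)^{-c}$ for any constant $c>0$, the guarantee holds with high
probability and $d'\in O(\eps^{-2}\log(nm))$, which is the statement in~\cite{PR}.
The set $X$ is used only in the analysis. Since the proof works for every linear
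$(1\pm\eps/9)$-embedding for $X$, any linear JL transform may be substituted.

\section{Application to Clustering}\label{sec:clustering}

Using triples of edges in place of pairs, we can also control center curves that
are chosen after the projection. We consider the objectives of Driemel,
Krivo\v{s}ija and Sohler~\cite{DKS}.

\begin{definition}
Let $T$ be a finite family of polygonal curves, $k\ge1$ and $\ell\ge2$. A
\emph{solution} is a set $C$ of at most $k$ polygonal curves of complexity at most
$\ell$ in the same space. Its \emph{$(k,\ell)$-median cost} is
$\sum_{\tau\in T}\min_{c\in C}\df(\tau,c)$, and its \emph{$(k,\ell)$-center cost}
is $\max_{\tau\in T}\min_{c\in C}\df(\tau,c)$.
\end{definition}

Optimal solutions exist, since both costs are continuous in the vertices of the
centers and these can be confined to a bounded region. For $\ell<m$, the 2022
version of~\cite{PR} preserves the optimal median cost within a factor of
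$6+O(\eps)$ in $O(\eps^{-2}\ell\log(nm))$ dimensions. The next theorem has the
factor $2+O(\eps)$, and $\ell$ appears only inside the logarithm.

\begin{theorem}
Fix one of the two objectives and let $\eps,\delta\in(0,1)$. There is a
distribution over linear maps $f\colon\RR^d\to\RR^{d'}$, with
$d'\in O(\eps^{-2}\log((nm+k\ell)/\delta))$, such that for every set $T$ of $n$
polygonal curves in $\RR^d$ of complexity at most $m$, with probability at least
$1-\delta$,
\[
\frac{1-\eps}{2}\,r^*\le r_f^*\le(1+\eps)\,r^* .
\]
Here $r^*$ and $r_f^*$ are the optimal costs for $T$ and for the family
$(F(\tau))_{\tau\in T}$.
\end{theorem}

\begin{proof}
Let $C^*$ be optimal for $T$. Any three edges of curves in $T\cup C^*$, not
necessarily distinct, span a flat of dimension at most $5$. Apply
Theorem~\ref{thm:jl} with $N=6(nm+k\ell)^3$ and $\eta=\eps/15$ to a union of unit
simplices of these flats. By Lemma~\ref{lem:simplex}, with probability at least
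$1-\delta$ the map $f$ is a $(1\pm\eps)$-embedding for each of the flats. Assume
that it is. By Lemma~\ref{lem:curves}, the solution $F(C^*)$ has cost at most
$(1+\eps)r^*$, which proves the upper bound.

For the lower bound, take an optimal solution for the projected curves and assign
each $\tau\in T$ to a center nearest to $F(\tau)$. Consider a center $c$ with a
nonempty cluster, and let $\sigma$ be a member of that cluster that minimizes
$\rho=\df(F(\sigma),c)$. For each vertex $w_j$ of $c$ there is a point $q_j$ on
$\sigma$ with $\|f(q_j)-w_j\|\le\rho$. Let $\tilde c$ be the curve in $\RR^d$ with
vertices $q_j$. Matching corresponding edges linearly shows that
$\df(F(\tilde c),c)\le\rho$.

Every point of $\tilde c$ lies in the flat spanned by two edges of $\sigma$, so
Lemma~\ref{lem:curves} applies to $\tilde c$ and any $\tau\in T$. For $\tau$ in
the cluster of $c$, the triangle inequality and the choice of $\sigma$ give
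\[
(1-\eps)\df(\tau,\tilde c)\le\df(F(\tau),F(\tilde c))
\le\df(F(\tau),c)+\rho\le2\df(F(\tau),c).
\]
The curves $\tilde c$ form a solution for $T$. Taking the sum or the maximum over
all $\tau\in T$ yields $(1-\eps)r^*\le2r_f^*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Dimension reduction for the continuous Fr\'echet distance follows from the JL
lemma in the same way as for the discrete one, once the endpoints of each pair of
edges are replaced by a regular tetrahedron. All distances between points on the
curves are preserved, so the argument also covers the Hausdorff distance and the
other measures on curves considered in~\cite{ELM}.

Lemma~\ref{lem:simplex} loses a factor proportional to the dimension $s$ of the
flat. This is harmless for curves, where $s\le3$. For surfaces of large intrinsic
dimension, the subspace embeddings used in~\cite{ELM} give a better dependence on
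that dimension.

\appendix

\section{Proof of the JL Lemma}\label{app:jl}

For completeness we recall the standard Gaussian argument; see~\cite{IM,DG}.

\begin{proof}[Proof of Theorem~\ref{thm:jl}]
Let $d'=\lceil8\eta^{-2}\ln(N^2/\delta)\rceil$ and $f(x)=Gx/\sqrt{d'}$, where $G$
is a $d'\times d$ matrix of independent standard Gaussians. For a unit vector $u$,
the variable $Z=\|Gu\|^2$ is a sum of $d'$ squares of independent standard
Gaussians. So for $|\lambda|\le1/4$,
\[
\ln\mathbb{E}\,e^{\lambda(Z-d')}
=d'\Bigl(-\lambda-\tfrac12\ln(1-2\lambda)\Bigr)
=d'\sum_{j\ge2}\frac{(2\lambda)^j}{2j}\le2\lambda^2d' .
\]
Markov's inequality with $\lambda=\pm\eta/4$ gives
$\Pr\bigl[\,|\|f(u)\|^2-1|>\eta\,\bigr]\le2e^{-\eta^2d'/8}\le2\delta/N^2$.
Since $|\|f(u)\|-1|\le|\|f(u)\|^2-1|$, a union bound over the at most
$\binom N2$ vectors $u=(p-q)/\|p-q\|$, one for each pair of distinct points of
$X$, finishes the proof.
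\end{proof}

\end{document}
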